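\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[text={445pt,660pt},centering]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\spec}{Spec}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\un}{\mathbf{1}}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\loss}{\mathrm{L}}
\newcommand{\Rloc}{R_{\mathrm{loc}}}
\newcommand{\ress}{\rho_{\mathrm{ess}}}
\newcommand{\lmax}{\ell_{\max}}

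\title[Sharp conditions for optimal vaccination]{Sharp conditions for optimal
vaccination in an infinite-dimensional SIS model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Delmas, Dronnier and Zitt constructed Pareto optimal vaccination strategies for an
  infinite-dimensional SIS model by proving, under integrability conditions, that the
  effective reproduction number and the endemic proportion of infected individuals are
  weakly continuous. We replace these conditions by necessary and sufficient ones. For an
  arbitrary positive operator on $L^p$, $1\le p<\infty$, the effective reproduction number
  is weakly continuous if and only if the operator is Riesz and is AM-compact on each
  irreducible set with positive spectral radius. For an arbitrary transmission kernel with
  finite force of infection, the endemic proportion is weakly continuous if and only if
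  its threshold is given by the truncated kernels. This covers all symmetric kernels with
  integrable recovery rate.

  We also determine when optimal strategies exist for every cost function, and we show
  that vaccinating according to the endemic state eradicates the disease without any
  compactness.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

When vaccine is scarce and the population is heterogeneous, it matters who receives the
doses. In the SIS model of \cite{ddz-sis}, each individual has a feature $x$ in a
probability space $(\Omega,\mathscr F,\mu)$. A strategy is a measurable function
$\eta:\Omega\to[0,1]$, where $\eta(x)$ is the proportion of individuals of feature $x$ who
are left \textbf{unvaccinated}. Delmas, Dronnier and Zitt \cite{ddz} weigh the cost of a
strategy against a loss, which is either the effective reproduction number $R_e(\eta)$ or
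the endemic proportion of infected individuals $\I(\eta)$. Their description of the best
compromises rests on the continuity of both losses for the weak topology, in which the set
$\Delta$ of strategies is compact.

They obtain this continuity from integrability conditions which make the next-generation
operator compact. Such conditions exclude standard kernels for scale-free networks, like
$1/\max(x,y)$ on $(0,1]$, and one may wonder whether they are needed at all. This article
finds the exact range of validity of the continuity and existence theorems of \cite{ddz}.

\subsection{Literature}

\subsubsection{On the vaccination problem}

In \cite{ddz}, the continuity of $R_e$ is proved for kernels $\kk$ with finite double norm,
that is, $\int(\int \kk(x,y)^q\mu(\mathrm dy))^{p/q}\mu(\mathrm dx)<\infty$ for some
conjugate exponents $p,q\in(1,\infty)$. The proof uses Anselone's collective compactness
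\cite{anselone}, and applies equally to the compact operators considered in \cite{ddz-Re}.
The results on the SIS model require a bounded recovery rate $\gamma$ and a transmission
kernel $k$ with $\sup_x\int (k(x,y)/\gamma(y))^q\mu(\mathrm dy)<\infty$ for some $q>1$. The
later articles \cite{ddz-herd,ddz-opt,ddz-topo} keep these conditions, with $\mu$ allowed
to be $\sigma$-finite for $R_e$ in \cite{ddz-topo}. Delmas, Lefki and Zitt \cite{dlz-sis}
classify the equilibria for more general incidence rates, under a condition of the same
type. We are not aware of an earlier necessary condition.

\subsubsection{On positive operators}

AM-compact operators were introduced by Dodds and Fremlin \cite{df}. De Pagter and Schep
\cite{dps} related their measure of non-compactness to their behaviour on small sets, and
Section~\ref{sec:small} and Proposition~\ref{prop:AM}~\ref{it:ess} are in that spirit. The
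triangular decomposition we use goes back to Schwartz and Ringrose
\cite{schwartz,ringrose}; see also \cite{dlz-atoms}. That a Doeblin or uniform
integrability condition forces a spectral gap is known from work of Lotz, Mart\'inez, Miclo,
Wang and Gl\"uck; see \cite{martinez,miclo,wang} and the account in \cite{gluck}.
Lemma~\ref{lem:gap} is a variant of these results.

\subsubsection{On branching processes}

With infinitely many types, a branching process may survive globally while all its finite
truncations die out; see \cite{bz,hln}. The same phenomenon turns out to be the only
obstruction to the continuity of $\I$. For Poisson branching processes with a symmetric
integrable kernel, Bollob\'as, Janson and Riordan \cite{bjr} showed that survival is decided
by the norm on $L^2$. Our treatment of symmetric kernels follows their idea.

\subsection{Main results}

\subsubsection{Regularity of the effective reproduction number}

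Let $T$ be any positive operator on $L^p=L^p(\mu)$, with $1\le p<\infty$, and let $M_f$ be
the multiplication by $f$. Writing $\rho$ for the spectral radius, we set:
\[
  R_e(\eta)=\rho(TM_\eta) \qquad\text{and}\qquad T_B=M_{\un_B}TM_{\un_B}
  \quad\text{for } B\in\mathscr F.
\]
The operator $T$ is \emph{Riesz} if its essential spectral radius $\ress(T)$ is zero, and
\emph{AM-compact} if $T(\Delta)$ is relatively compact in $L^p$. A set $B$ of positive
measure is \emph{irreducible} if $T_B$ is irreducible on $L^p(B)$.

\begin{theorem}[Characterization of the continuity of $R_e$]\label{th:R}
  For a positive operator $T$ on $L^p$, $1\le p<\infty$, the following properties are
  equivalent.
  \begin{enumerate}[(i)]
  \item\label{R1} The function $R_e$ is weakly continuous on $\Delta$.
  \item\label{R2} The map $\eta\mapsto\spec(TM_\eta)\cup\{0\}$ is weakly continuous on
    $\Delta$, for the Hausdorff distance.
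  \item\label{R3} The operator $T$ is Riesz, and $T_B$ is AM-compact for every irreducible
    set $B$ with $\rho(T_B)>0$.
  \item\label{R4} We have $R_e(\un_A)\to0$ as $\mu(A)\to0$, and $T_B$ is AM-compact for
    every irreducible set $B$ with $\rho(T_B)>0$.
  \end{enumerate}
\end{theorem}

The main difficulty is to show that continuity forces AM-compactness. Integral operators
are automatically AM-compact, so for them the criterion is simpler.

\begin{corollary}[The kernel model]\label{cor:R}
  For a positive integral operator $T$ on $L^p$, the function $R_e$ is weakly continuous if
  and only if $T$ is Riesz, if and only if $R_e$ is weakly continuous at $\eta=0$.
\end{corollary}

Both statements extend to $\sigma$-finite measures. Indeed, if $h>0$ is a probability
density, then $f\mapsto h^{-1/p}f$ is an isometry onto $L^p(h\mu)$ which commutes with
multiplications; small sets are then measured with $h\mu$.

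\subsubsection{On the maximal endemic equilibrium}

The equilibria of the SIS model with strategy $\eta$ are the functions $g\in\Delta$ such
that:
\[
  (1-g(x))\int_\Omega k(x,y)\,\eta(y)g(y)\,\mu(\mathrm dy)=\gamma(x)g(x).
\]
We only ask that both sides be finite for all $\eta$ and $g$.

\begin{hyp}[On the SIS model]\label{hyp:sis}
  The recovery rate $\gamma:\Omega\to(0,\infty)$ and the kernel $k:\Omega^2\to[0,\infty)$
  are measurable, and $\int k(x,y)\,\mu(\mathrm dy)<\infty$ for almost all $x$.
\end{hyp}

There is then a maximal equilibrium $\mathfrak g_\eta$; see Section~\ref{sec:equi}. We set:
\[
  w_\eta=\eta\,\mathfrak g_\eta,\qquad \I(\eta)=\int_\Omega w_\eta\rd\mu,\qquad
  \ce=\{\eta\in\Delta:\I(\eta)=0\},
\]
and call the elements of $\ce$ the \emph{eradicating} strategies.

\begin{theorem}[Vaccinating according to the endemic state]\label{th:equi}
  Under Assumption~\ref{hyp:sis}, for all $\eta\in\Delta$ and $\theta\in[0,1]$, we have
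  $w_{\eta-\theta w_\eta}=(1-\theta)w_\eta$. In particular:
  \[
    \I(\un-\theta\,\mathfrak g_\un)=(1-\theta)\,\I(\un).
  \]
\end{theorem}

Thus $\un-\mathfrak g_\un$ always eradicates the disease, and if $\mathfrak g_\un\ne0$ no
smaller multiple of these doses does. Under the assumptions of \cite{ddz}, where
$\ce=\{R_e\le1\}$ and $R_e$ is continuous, this gives back the identity
$R_e(\un-\mathfrak g_\un)=1$ of \cite{ddz,ddz-herd}.

\subsubsection{Regularity of the proportion of infected individuals}

For a kernel $\kk\geq 0$, let $T_\kk$ be the associated integral operator. We define the
\emph{local reproduction number} by truncation:
\[
  \Rloc[\kk](\eta)=\sup_{m\ge1}\rho(T_{\kk\wedge m}M_\eta)\in[0,\infty].
\]
In the SIS model we use the kernel $\kappa(x,y)=k(x,y)/\gamma(x)$. It is conjugate, through
$M_\gamma$, to the next-generation kernel $k(x,y)/\gamma(y)$.

\begin{theorem}[Characterization of the continuity of $\I$]\label{th:I}
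  Under Assumption~\ref{hyp:sis}, the function $\I$ is weakly upper semicontinuous, and the
  following properties are equivalent.
  \begin{enumerate}[(i)]
  \item\label{I1} The function $\I$ is weakly continuous on $\Delta$.
  \item\label{I2} The limit of a non-decreasing sequence of eradicating strategies is
    eradicating.
  \item\label{I3} For all $\eta\in\Delta$, we have $\I(\eta)>0$ if and only if
    $\Rloc[\kappa](\eta)>1$.
  \end{enumerate}
  They hold in each of the following cases.
  \begin{enumerate}[(a)]
  \item\label{Ia} The kernel $k$ is symmetric and $\gamma\in L^1$.
  \item\label{Ib} There is $\delta>0$ such that $\un_A\in\ce$ whenever $\mu(A)\le\delta$.
  \item\label{Ic} For some $p\in[1,\infty)$, we have $\gamma\in L^p$ and the
    next-generation operator is bounded on $L^p$ with essential spectral radius less than
    $1$.
  \end{enumerate}
\end{theorem}

In \cite{ddz,ddz-topo}, the rate $\gamma$ is bounded and the next-generation operator is
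compact, so these models fall under case~\ref{Ic}.

\subsubsection{Optimal strategies}

A \emph{cost} is a weakly continuous function $C$ on $\Delta$ such that $C(\un)=0$, and
$C(\eta)>C(\eta')$ whenever $\eta\le\eta'$ and $\eta\ne\eta'$. The uniform cost is
$\int(1-\eta)\rd\mu$. For a loss $\loss$, we put $\lmax=\loss(\un)$ and:
\[
  C_\star(\ell)=\inf\{C(\eta):\loss(\eta)\le\ell\},\qquad
  \loss_\star(c)=\inf\{\loss(\eta):C(\eta)\le c\}.
\]
A strategy is \emph{Pareto optimal} if one cannot lower its cost or its loss without raising
the other. The \emph{Pareto frontier} is the set of values of $(C,\loss)$ at such
strategies.

\begin{theorem}[Existence of optimal strategies and Pareto frontier]\label{th:P}
  Let $\loss=R_e$ for a positive operator $T$ on $L^p$, $1\le p<\infty$, or let $\loss=\I$
  under Assumption~\ref{hyp:sis}. Suppose that $\lmax>0$.
  \begin{enumerate}[(i)]
  \item\label{P1} If $\loss$ is weakly lower semicontinuous, then for every cost both infima
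    are attained, and $C_\star$ is a decreasing homeomorphism from $[0,\lmax]$ onto
    $[0,C_\star(0)]$ with inverse $\loss_\star$. The Pareto frontier is
    $\{(C_\star(\ell),\ell):\ell\in[0,\lmax]\}$, and the set of Pareto optimal strategies is
    weakly compact.
  \item\label{P2} Otherwise, if $L^1$ is separable, there are a cost and a level $\ell$ for
    which the infimum $C_\star(\ell)$ is not attained. For $\loss=\I$, one can take
    $\ell=0$.
  \item\label{P3} The loss $\I$ is lower semicontinuous if and only if the equivalent
    properties of Theorem~\ref{th:I} hold. For $T=T_\kk$, the loss $R_e$ is lower
    semicontinuous if and only if $R_e=\Rloc[\kk]$. This holds if $T$ is Riesz, and also if
    $\kk$ is symmetric and $p=2$.
  \item\label{P4} For $\loss=\I$ and the uniform cost, $C_\star$ is always $1$-Lipschitz.
    The constant $1$ is optimal.
  \end{enumerate}
\end{theorem}

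Two limitations should be noted. Theorem~\ref{th:I} concerns kernels, as does the model of
\cite{ddz}, whereas Theorem~\ref{th:R} allows any positive operator. Also, the cost built
in~\ref{P2} depends on the model: for the uniform cost alone, we do not claim that lower
semicontinuity is necessary.

\subsubsection{Illustrative examples}

\begin{example}[Power compactness is neither sufficient nor necessary]
  On two copies of $[0,1]$, let $T(f_1,f_2)=(f_2,\int f_1)$. This operator is irreducible
  and $T^2$ has rank two. However $R_e(\eta)=(\int\eta_1\eta_2)^{1/2}$ is not weakly
  continuous. So AM-compactness cannot be dropped from Theorem~\ref{th:R}.

  On $\ell^p$, consider the following variant of Kakutani's shift: its $n$-th weight is
  $\exp(-2^{\nu(n)})$, where $\nu$ is the $2$-adic valuation. A product of $2^j$ consecutive
  weights is at most $\exp(-j2^{j-1})$, so the shift is quasi-nilpotent. Every block of
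  weights recurs infinitely often, so no power is compact. Adding a rank-one operator with
  positive entries gives an irreducible Riesz operator with no compact power, for which
  $R_e$ is continuous.
\end{example}

\begin{example}[Scale-free kernels]
  Let $\Omega=(0,1]$ with the Lebesgue measure, $\gamma=1$ and $k(x,y)=1/\max(x,y)$. The
  operator $T_k$ is bounded on $L^2$ by Hardy's inequality. By scaling,
  $R_e(\un_{(0,\varepsilon]})=R_e(\un)$, so $R_e$ is discontinuous. As $k$ is symmetric,
  Theorem~\ref{th:P}~\ref{P1} nevertheless applies to both losses. It also applies to $\I$
  for $k(x,y)=(xy)^{-\alpha}$ with $1/2\le\alpha<1$, although $\Rloc[k](\un)=\infty$.
\end{example}

\begin{example}[Infection coming from infinity]
  This example is modelled on the one given in \cite{ddz-sis} for the critical regime. Let
  $\Omega=\{0,1,\dots\}$, $\mu(\{n\})=2^{-n-1}$, $\gamma=1$ and $T_kf(n)=2f(n+1)$. The
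  operator $T_k$ is bounded on every $L^p$, and $\I(\un)=1/2$. Both losses vanish at
  $\un_{\{0,\dots,n\}}$, whose uniform cost is $2^{-n-1}$. Hence, for both losses, the only
  Pareto optimal strategy is to vaccinate nobody.
\end{example}

\subsection{Structure of the paper}

Section~\ref{sec:setting} fixes the notation and Section~\ref{sec:prelim} contains four
preliminary lemmas. We study $R_e$ and $\I$ in Section~\ref{sec:loss}, and the Pareto
frontier in Section~\ref{sec:pareto}. The proof that continuity forces AM-compactness is
deferred to Section~\ref{sec:tech}.

\section{Setting and notation}\label{sec:setting}

\subsection{Spaces, operators, spectra}

Functions and sets are identified modulo null sets, $q$ is the exponent conjugate to $p$,
and $\langle f,g\rangle=\int fg\rd\mu$. A uniformly bounded sequence converges \emph{weakly}
if it converges against every function of $L^1$. The set $\Delta$ is weakly compact. By the
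Eberlein--\v Smulian theorem it is sequentially compact, and closedness and semicontinuity
can be checked on sequences; see \cite[Section~2.2]{ddz-topo}.

A bounded sequence $(f_n)$ of $L^p$ is \emph{equi-integrable} if $(|f_n|^p)$ is uniformly
integrable, that is, if $\sup_n\norm{(|f_n|-t)^+}_p\to0$ as $t\to\infty$. Positive operators
preserve this property. By truncation, an AM-compact operator maps equi-integrable sequences
to relatively compact ones. For the same reason, given $u\in L^p$ with $u>0$ a.e., the
operator $T$ is AM-compact if and only if $\norm{T(uf_n)}_p\to0$ for every weakly null
sequence with $|f_n|\le1$. Positive integral operators have this property by dominated
convergence.

A set $A$ is \emph{invariant} if $M_{\un_{A^c}}TM_{\un_A}=0$, and $T$ is \emph{irreducible}
if every invariant set is null or of full measure. Invariant sets are stable under countable
unions and intersections.

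Spectra refer to complexifications. We use the following classical facts; see
\cite[Chapter~V]{schaefer} and \cite[Chapter~IV]{kato}.
\begin{itemize}
\item We have $\rho(ST)=\rho(TS)$, and $\rho$ is non-decreasing on positive operators. If
  $S$ is positive, there are unit vectors $f_n\ge0$ such that $Sf_n-\rho(S)f_n\to0$.
\item The function $\rho$ is upper semicontinuous for the operator norm. It is continuous at
  every operator whose non-zero spectral values are isolated.
\item We have $\ress(S)=\lim_j\norm{S^j}_{\mathrm{ess}}^{1/j}$, where
  $\norm{\cdot}_{\mathrm{ess}}$ is the distance to the compact operators. It is also the
  least $r\geq 0$ such that $\lambda-S$ is Fredholm for $|\lambda|>r$.
\item Suppose that, for all $|\lambda|>r$, every bounded sequence with $(\lambda-S)f_n\to0$
  has a convergent subsequence. Then $\lambda-S$ is Fredholm of index $0$ for $|\lambda|>r$,
  and the spectrum in this region consists of isolated eigenvalues.
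\end{itemize}

\subsection{Kernel operators}

An operator with bounded kernel maps $L^1$ into $L^\infty$ and is compact on $L^2$. Hence
its cube is compact on every $L^p$, $1\le p\le\infty$, and its spectral radius does not
depend on $p$. So $\Rloc[\kk]$ is defined without ambiguity. Each function
$\eta\mapsto\rho(T_{\kk\wedge m}M_\eta)$ is weakly continuous, by \cite[Theorem~1.1]{ddz} or
Proposition~\ref{prop:AM} below. Thus $\Rloc[\kk]$ is weakly lower semicontinuous.

\subsection{Equilibria}\label{sec:equi}

Under Assumption~\ref{hyp:sis}, let $K=T_\kappa$ and $\Phi(t)=t/(1+t)$. The function $Kf$ is
finite a.e.\ for bounded $f$. In terms of $w=\eta g$, the equilibrium equation reads:
\begin{equation}\label{eq:equi}
  w=(\eta-w)Kw,\qquad\text{or equivalently}\qquad w=\eta\,\Phi(Kw),
\end{equation}
and one recovers $g=\Phi(Kw)$. We call $w\in\Delta$ a \emph{solution for $\eta$} if
\eqref{eq:equi} holds, and a \emph{subsolution for $\eta$} if it holds with $\le$ in place
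of $=$. The iterates of the monotone map $w\mapsto\eta\Phi(Kw)$ started from $\eta$ decrease
to a solution $w_\eta$, which dominates all subsolutions. In particular $w_\eta$ is
non-decreasing in $\eta$, and then $w_{\theta\eta}\le\theta w_\eta$ for $\theta\in[0,1]$.

\section{Preliminary results}\label{sec:prelim}

\subsection{On small sets}\label{sec:small}

For a positive operator $T$ on $L^p$, we have $R_e(\un_A)=\rho(T_A)$. Set:
\[
  \rho_\circ(T)=\lim_{\delta\downarrow0}\ \sup\{\rho(T_A):\mu(A)\le\delta\}.
\]

\begin{lemma}\label{lem:ess}
  We have $\rho_\circ(T)\le\ress(T)$.
\end{lemma}

\begin{proof}
  By positivity, $\rho(T_A)^j\le\norm{M_{\un_A}T^j}$. If $S$ is compact, then
  $\norm{M_{\un_A}S}\to0$ as $\mu(A)\to0$. Hence
  $\rho_\circ(T)^j\le\norm{T^j}_{\mathrm{ess}}$ for all $j$.
\end{proof}

\begin{lemma}[No concentration]\label{lem:ui}
  Let $r>\rho_\circ(T)$, and let $(f_n)$ be a bounded sequence of non-negative functions in
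  $L^p$ such that $\norm{(rf_n-Tf_n)^+}_p\to0$. Then $(f_n)$ is equi-integrable.
\end{lemma}

\begin{proof}
  Otherwise, we may assume that no subsequence is equi-integrable. Apply to $(f_n^p)$ the
  subsequence splitting lemma \cite[Lemma~5.2.8]{ak}: along a subsequence, there are
  disjoint sets $A_n$ such that $g_n=f_n\un_{A_n^c}$ is equi-integrable. Then
  $h_n=f_n\un_{A_n}$ satisfies $\liminf\norm{h_n}_p>0$. Since $(Tg_n)$ is equi-integrable
  and $\mu(A_n)\to0$, we have $\norm{\un_{A_n}Tg_n}_p\to0$.

  Fix $N$ and let $A=\bigcup_{n\ge N}A_n$. For $n\ge N$, we get $rh_n\le T_Ah_n+e_n$ with
  $\norm{e_n}_p\to0$. Iterating this inequality $j$ times and letting $n\to\infty$ gives
  $\norm{T_A^j}\ge r^j$. So $\rho(T_A)\ge r$. As $\mu(A)\to0$ when $N\to\infty$, this
  contradicts $r>\rho_\circ(T)$.
\end{proof}

\subsection{Triangular decomposition}

\begin{lemma}\label{lem:tri}
  For every $\delta>0$, there are invariant sets
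  $\emptyset=D_0\subset\dots\subset D_N=\Omega$ such that each $B_i=D_i\setminus D_{i-1}$ is
  irreducible or has measure at most $\delta$.
\end{lemma}

\begin{proof}
  Let $\mathscr C$ be a maximal chain of invariant sets. The map $\mu$ is increasing and
  injective on $\mathscr C$. By maximality, $\mathscr C$ contains $\emptyset$, $\Omega$ and
  the limits of its monotone sequences, so $\mu(\mathscr C)$ is closed. We can therefore
  choose $0=t_0<\dots<t_N=1$ in $\mu(\mathscr C)$ such that each interval $(t_{i-1},t_i)$
  has length at most $\delta$ or does not meet $\mu(\mathscr C)$. Let $D_i\in\mathscr C$
  have measure $t_i$. If $A\subset B_i$ is invariant for $T_{B_i}$, then $D_{i-1}\cup A$ is
  invariant for $T$. In the second case, maximality thus shows that $B_i$ is irreducible.
\end{proof}

\subsection{Exhaustion for kernels}

\begin{lemma}\label{lem:egorov}
  Let $\kk\geq 0$ be a kernel with $T_\kk\un<\infty$ a.e. There are sets
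  $\Omega_j\uparrow\Omega$ such that:
  \begin{equation}\label{eq:egorov}
    \lim_{m\to\infty}\ \sup_{x\in\Omega_j}\int(\kk(x,y)-m)^+\mu(\mathrm dy)=0
    \quad\text{for all } j.
  \end{equation}
  For $\eta\in\Delta$, the operator $M_{\eta\un_{\Omega_j}}T_\kk$ is bounded on $L^\infty$
  with spectral radius at most $\Rloc[\kk](\eta)$. If $T_\kk$ is bounded on $L^p$, the sets
  can be chosen so that also $R_e(\eta\un_{\Omega_j})\le\Rloc[\kk](\eta)$.
\end{lemma}

\begin{proof}
  Egorov's theorem gives \eqref{eq:egorov}. So $S=M_{\eta\un_{\Omega_j}}T_\kk$ is the limit
  in norm, on $L^\infty$, of $S_m=M_{\eta\un_{\Omega_j}}T_{\kk\wedge m}$. Hence $S^3$ is
  compact and $\rho(S)=\lim\rho(S_m)\le\Rloc[\kk](\eta)$.

  If $T_\kk$ is bounded on $L^p$, then $T_\kk^*\un<\infty$ a.e., and we may impose
  \eqref{eq:egorov} on the transposed kernel too. By Schur's test,
  $S_mM_{\un_{\Omega_j}}\to SM_{\un_{\Omega_j}}$ in norm on $L^p$, and we conclude in the
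  same way.
\end{proof}

\section{Properties of the functions $R_e$ and $\I$}\label{sec:loss}

\subsection{The effective reproduction number}

\begin{proposition}[AM-compact operators]\label{prop:AM}
  Let $T$ be a positive AM-compact operator on $L^p$.
  \begin{enumerate}[(i)]
  \item\label{it:ess} For $\eta\in\Delta$ and $|\lambda|>\rho_\circ(T)$, the operator
    $\lambda-TM_\eta$ is Fredholm of index $0$. In particular $\ress(T)=\rho_\circ(T)$.
  \item\label{it:cont} If $\rho_\circ(T)=0$, then $\eta\mapsto\spec(TM_\eta)\cup\{0\}$ is
    weakly continuous.
  \end{enumerate}
\end{proposition}

\begin{proof}
  We first prove the following claim. \emph{Suppose that $\eta_n\to\eta$ weakly, that
  $\lambda_n\to\lambda$ with $|\lambda|>\rho_\circ(T)$, and that $(f_n)$ is bounded with
  $(\lambda_n-TM_{\eta_n})f_n\to0$. Then a subsequence of $(f_n)$ converges in norm to some
  $f$ with $TM_\eta f=\lambda f$.}

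  Indeed, $|\lambda|\,|f_n|\le T|f_n|+o(1)$, so $(f_n)$ is equi-integrable by
  Lemma~\ref{lem:ui}. Hence $(T(\eta_nf_n))$ is relatively compact, and so is $(f_n)$. Along
  a subsequence where $f_n\to f$, we have $\eta_nf_n\to\eta f$ weakly in $L^p$, which proves
  the claim.

  Taking $\eta_n=\eta$ and using Lemma~\ref{lem:ess}, we get~\ref{it:ess}. We also get that
  the spectral values of $TM_\eta$ of modulus larger than $\rho_\circ(T)$ are isolated
  eigenvalues.

  Now assume $\rho_\circ(T)=0$ and let $\eta_n\to\eta$ weakly. By the claim, every non-zero
  limit point of spectral values of the operators $TM_{\eta_n}$ belongs to $\spec(TM_\eta)$.
  Conversely, let $\lambda\ne0$ be an eigenvalue of $TM_\eta$, with eigenvector $f$. Let $D$
  be a small closed disc centred at $\lambda$, which avoids $0$ and the rest of
  $\spec(TM_\eta)$. Suppose that $D$ avoids $\spec(TM_{\eta_n})$ along a subsequence. By
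  AM-compactness, $(\lambda-TM_{\eta_n})f=T((\eta-\eta_n)f)\to0$, so
  $\norm{(\lambda-TM_{\eta_n})^{-1}}\to\infty$. By the maximum principle, there are
  $z_n\in\partial D$ and unit vectors $f_n$ with $(z_n-TM_{\eta_n})f_n\to0$. The claim then
  yields an eigenvalue of $TM_\eta$ on $\partial D$, which is absurd. This
  proves~\ref{it:cont}.
\end{proof}

The next result is proved in Section~\ref{sec:tech}.

\begin{proposition}[Continuity forces AM-compactness]\label{prop:nec}
  Let $T$ be an irreducible positive operator on $L^p$ with $\rho(T)>0$. If $R_e$ is weakly
  continuous, then $T$ is AM-compact.
\end{proposition}

\begin{proof}[Proofs of Theorem~\ref{th:R} and Corollary~\ref{cor:R}]
  Clearly \ref{R2} implies \ref{R1}, and Lemma~\ref{lem:ess} shows that \ref{R3} implies
  \ref{R4}. Assume \ref{R1}. Since $\un_A\to0$ weakly as $\mu(A)\to0$, we have
  $\rho_\circ(T)=0$. The effective reproduction number of $T_B$ is
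  $\eta\mapsto R_e(\eta\un_B)$, which is continuous. So Proposition~\ref{prop:nec}, applied
  on $L^p(B)$, gives \ref{R4}.

  It remains to deduce \ref{R2} and \ref{R3} from \ref{R4}. Let $\varepsilon>0$, and choose
  $\delta$ such that $\rho(T_A)\le\varepsilon$ when $\mu(A)\le\delta$. With respect to the
  partition $(B_i)$ of Lemma~\ref{lem:tri}, the operator $TM_\eta$ is block triangular, with
  diagonal blocks $T_{B_i}M_\eta$. Let $J=\{i:\rho(T_{B_i})>\varepsilon\}$. For $i\in J$,
  the set $B_i$ is irreducible, so $T_{B_i}$ is AM-compact, and $\rho_\circ(T_{B_i})=0$.

  For $|\lambda|>\varepsilon$, the diagonal blocks of $\lambda-TM_\eta$ are thus Fredholm of
  index $0$, and those with $i\notin J$ are invertible. A triangular operator with such
  blocks is Fredholm, and it is invertible exactly when all its diagonal blocks are.
  Therefore $\ress(T)\le\varepsilon$, and for all $\eta$ the set $\spec(TM_\eta)\cup\{0\}$
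  lies within Hausdorff distance $\varepsilon$ of:
  \[
    \{0\}\cup\bigcup_{i\in J}\spec(T_{B_i}M_\eta).
  \]
  This last set depends continuously on $\eta$ by Proposition~\ref{prop:AM}. Letting
  $\varepsilon\to0$, we obtain \ref{R3} and, as a uniform limit, \ref{R2}.

  The corollary follows, since the restrictions of an integral operator are AM-compact, and
  continuity at $0$ gives $\rho_\circ(T)=0$.
\end{proof}

\subsection{The maximal equilibrium}

We work under Assumption~\ref{hyp:sis} until the end of this section.

\begin{proof}[Proof of Theorem~\ref{th:equi}]
  Write $w=w_\eta$ and $z=w_{\eta-\theta w}$. By \eqref{eq:equi}, the function $(1-\theta)w$
  is a solution for $\eta-\theta w$, so $(1-\theta)w\le z\le w$. Let $a\in[0,1]$ be the
  least constant such that $z\le aw$. We must show that $a\le1-\theta$, and may assume
  $a>0$. With $t=1+\theta/a$, we have $tz\le z+\theta w\le\eta$, and thus:
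  \[
    tz=(\eta-\theta w-z)\,K(tz)\le(\eta-tz)\,K(tz).
  \]
  So $tz$ is a subsolution for $\eta$, and $tz\le w$. By minimality of $a$, we get
  $a\le1/t=a/(a+\theta)$, that is, $a\le1-\theta$.
\end{proof}

We deduce a spectral-free form of the maximality criterion of \cite{ddz,ddz-herd}.

\begin{corollary}[Characterization of the maximal solution]\label{cor:max}
  A solution $w$ for $\eta$ is equal to $w_\eta$ if and only if $\eta-w\in\ce$.
\end{corollary}

\begin{proof}
  The condition is necessary by Theorem~\ref{th:equi} with $\theta=1$. Conversely,
  $z=w_\eta-w\ge0$ satisfies $z=(\eta-w-z)Kz-zKw$. It is thus a subsolution for $\eta-w$,
  and vanishes if $\eta-w\in\ce$.
\end{proof}

\subsection{The proportion of infected individuals}

We write $\Rloc$ for $\Rloc[\kappa]$.

\begin{lemma}[Closure of the set of eradicating strategies]\label{lem:closure}
  The weak closure of $\ce$ is $\{\Rloc\le1\}$. Each of its elements is the limit of a
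  non-decreasing sequence in $\ce$.
\end{lemma}

\begin{proof}
  If $\Rloc(\eta)>1$, the Krein--Rutman theorem on $L^2$ gives $m\geq 1$, $\lambda>1$ and a
  non-zero $f\ge0$ with $T_{\kappa\wedge m}(\eta f)=\lambda f$. Then $f$ is bounded and
  $\eta f\ne0$. For $\varepsilon>0$ small enough,
  $\Phi(K(\varepsilon\eta f))\ge\Phi(\varepsilon\lambda f)\ge\varepsilon f$, so
  $\varepsilon\eta f$ is a non-zero subsolution for $\eta$. Hence $\ce$ is contained in the
  closed set $\{\Rloc\le1\}$.

  Conversely, let $\Rloc(\eta)\le1$ and $\eta_j=(1-1/j)\eta\un_{\Omega_j}$, with $\Omega_j$
  given by Lemma~\ref{lem:egorov}. The operator $M_{\eta_j}K$ has spectral radius less than
  $1$ on $L^\infty$, and $w_{\eta_j}\le M_{\eta_j}Kw_{\eta_j}$. So $\eta_j\in\ce$, and
  $\eta_j\uparrow\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:I}]
  \emph{Step 1: Semicontinuity and the equivalences.} Let $\eta_n\to\eta$ weakly. Along a
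  subsequence, $w_{\eta_n}$ converges weakly to some $w$. Then $Kw_{\eta_n}\to Kw$ a.e., so
  $w=\eta\Phi(Kw)$ and $w\le w_\eta$. This proves upper semicontinuity. By
  Corollary~\ref{cor:max}, the strategies $\eta_n-w_{\eta_n}$ belong to $\ce$. If $\ce$ is
  closed, their limit $\eta-w$ belongs to $\ce$ too, and the same corollary gives
  $w=w_\eta$. Thus \ref{I1} holds if and only if $\ce$ is closed. By
  Lemma~\ref{lem:closure}, this is equivalent to \ref{I2} and to \ref{I3}.

  \medskip
  \emph{Step 2: Case \ref{Ia}.} We check \ref{I3}. Let $\Rloc(\eta)\le1$ and
  $g=\mathfrak g_\eta$. The kernels
  \[
    \kappa_m(x,y)=\frac{\min(k(x,y),m\gamma(x),m\gamma(y))}{\gamma(x)}\le
    \kappa(x,y)\wedge m
  \]
  increase to $\kappa$. The operator $S=T_{\kappa_m}M_\eta$ on $L^\infty$ has spectral
  radius at most $1$. It is symmetric for the form $(f,h)=\int fh\,\eta\gamma\rd\mu$, which
  is finite on $L^\infty$. Applying the Cauchy--Schwarz inequality $n$ times, we get:
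  \[
    (g,Sg)\le(g,g)^{1-2^{-n}}\,(g,S^{2^n}g)^{2^{-n}}.
  \]
  Letting $n\to\infty$ gives $(g,Sg)\le(g,g)$, and letting $m\to\infty$ gives
  $(g,K(\eta g))\le(g,g)<\infty$. But $K(\eta g)=g/(1-g)$ is larger than $g$ on $\{g>0\}$.
  Hence $\eta g=0$.

  \medskip
  \emph{Step 3: Case \ref{Ib}.} We check \ref{I2}. Let $\eta_j\uparrow\eta$ with
  $w=w_\eta\ne0$. We shall find $j$ such that $\eta_j\notin\ce$. By Egorov's theorem, we can
  split $\{w>0\}$ into two sets $A$ and $B$, with $\mu(A)\le\delta$ and $\mu(B)>0$, so that:
  $B$ lies in one of the sets of Lemma~\ref{lem:egorov}; $w\ge c>0$ on $B$; and
  $\eta_j\to\eta$ uniformly on $B$. Put $s=\eta-w$ and $s_j=(\eta_j-w)^+$, and define:
  \[
    z_0=w\un_B,\qquad z_{j+1}=w\un_B+\un_A\,s_j\,Kz_j .
  \]
  The sequence $(z_j)$ increases to some $z\le w$, and $w-z=\un_A\,s\,K(w-z)$. As
  $s\le1-(w-z)$, the function $w-z$ is a subsolution for $\un_A\in\ce$. So $z=w$, and
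  \eqref{eq:egorov} shows that $Kz_j\to Kw$ uniformly on $B$, where $Kw$ is bounded.

  Let $y_j=z_j/2$. On $A$, we have $y_j\le s_jKy_j$. Moreover $s_j\le\eta_j-y_j$ where
  $s_j>0$, and $y_j=0$ where $s_j=0$. So $y_j\le(\eta_j-y_j)Ky_j$ on $A$. On $B$, we have
  $y_j=w/2$ and, uniformly:
  \[
    (\eta_j-y_j)Ky_j\ \longrightarrow\ \frac w2+\frac{w\,Kw}4\ \ge\ \frac w2+\frac{c^2}4,
  \]
  since $Kw\ge w$. Elsewhere $y_j=0$. Thus, for large $j$, the function $y_j$ is a non-zero
  subsolution for $\eta_j$.

  \medskip
  \emph{Step 4: Case \ref{Ic}.} Let $T$ be the next-generation operator. For $w=w_{\un_A}$,
  we have $\gamma w\in L^p$ and $\gamma w\le T_A(\gamma w)$. By Lemma~\ref{lem:ess},
  $\rho(T_A)<1$ if $\mu(A)$ is small enough, and then $w=0$. So \ref{Ib} holds.
\end{proof}

\section{The Pareto frontier}\label{sec:pareto}

Both losses are non-decreasing and satisfy $\loss(\theta\eta)\le\theta\loss(\eta)$ for
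$\theta\in[0,1]$. We also have:
\begin{equation}\label{eq:right}
  \limsup_{\varepsilon\downarrow0}\loss\big(\eta+\varepsilon(\un-\eta)\big)\le\loss(\eta).
\end{equation}
This follows from the upper semicontinuity of $\rho$ in norm for $R_e$, and from
Theorem~\ref{th:I} for $\I$. The first part of the proof below adapts the argument of
\cite[Section~5]{ddz}, with \eqref{eq:right} replacing continuity.

\begin{proof}[Proof of Theorem~\ref{th:P}]
  \emph{Point \ref{P1}.} The infima are attained by compactness. Let $\ell<\ell'\le\lmax$,
  and let $\eta$ attain $C_\star(\ell)$. Then $\eta\ne\un$, and for small $\varepsilon$ the
  strategy $\eta+\varepsilon(\un-\eta)$ is cheaper and has loss at most $\ell'$. So
  $C_\star$ is decreasing on $[0,\lmax]$. Let $c<c'\le C_\star(0)$, and let $\eta$ attain
  $\loss_\star(c)$. Then $\loss(\eta)>0$, and for small $\varepsilon$ the strategy
  $(1-\varepsilon)\eta$ has a smaller loss and costs at most $c'$. So $\loss_\star$ is
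  decreasing on $[0,C_\star(0)]$.

  For $\ell\in[0,\lmax]$, put $\ell'=\loss_\star(C_\star(\ell))$. As the infima are
  attained, $\ell'\le\ell$ and $C_\star(\ell')\le C_\star(\ell)$, whence $\ell'=\ell$.
  Likewise $C_\star(\loss_\star(c))=c$ on $[0,C_\star(0)]$. The two functions are thus
  inverse monotone bijections between intervals, and they are continuous.

  A strategy is Pareto optimal exactly when $C(\eta)=C_\star(\loss(\eta))$ and
  $\loss(\eta)=\loss_\star(C(\eta))$. By the above, this amounts to
  $C(\eta)\le C_\star(0)$ and $\loss(\eta)\le\loss_\star(C(\eta))$. These conditions define
  a closed set, and they hold for every strategy attaining some $C_\star(\ell)$.

  \medskip
  \emph{Point \ref{P2}.} Some set $E=\{\loss\le\ell\}$ is not closed. For $\loss=\I$ we may
  take $\ell=0$, by Step~1 of the proof of Theorem~\ref{th:I}. Pick
  $\eta_1\in\bar E\setminus E$, and let $\eta_0$ maximize $\int\eta\rd\mu$ over
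  $\{\eta\in\bar E:\eta\ge\eta_1\}$. Then $\eta_0\notin E$, and $\eta_0$ is a maximal
  element of $\bar E$. For a sequence $(A_j)_{j\geq 1}$ dense in the measure algebra, the
  function
  \[
    D(\eta)=\sum_{j\geq 1}2^{-j}\Big(\int_{A_j}(\eta_0-\eta)\rd\mu\Big)^+
  \]
  is continuous and non-increasing, and it vanishes exactly when $\eta\ge\eta_0$. Let
  $t_0=\int\eta_0\rd\mu$. By compactness, the non-decreasing function
  \[
    a(t)=1\wedge\inf\Big\{D(\eta):\eta\in\bar E,\ \int\eta\rd\mu\ge t\Big\}
  \]
  is positive on $(t_0,1]$. Set $\varphi(t)=t-t_0$ for $t\le t_0$, and
  $\varphi(t)=\frac12\int_{t_0}^ta$ for $t\ge t_0$. Then $\varphi$ is continuous and
  increasing, and $\varphi<a$ on $(t_0,1]$. So
  $C(\eta)=D(\eta)-\varphi(\int\eta\rd\mu)+\varphi(1)$ is a cost. On $\bar E$ we have
  $C\ge\varphi(1)$, with equality only at $\eta_0$. Hence the infimum of $C$ over $E$ is
  $\varphi(1)$, and it is not attained.

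  \medskip
  \emph{Point \ref{P3}.} The assertion on $\I$ follows from its upper semicontinuity. For
  $T=T_\kk$, the function $\Rloc[\kk]$ is lower semicontinuous and at most $R_e$. If $R_e$
  is lower semicontinuous, then Lemma~\ref{lem:egorov} gives
  $R_e(\eta)\le\liminf_jR_e(\eta\un_{\Omega_j})\le\Rloc[\kk](\eta)$. The Riesz case follows
  from Corollary~\ref{cor:R}. If $\kk$ is symmetric and $p=2$, then $R_e(\eta)$ is the
  supremum of $\langle\sqrt\eta f,T_\kk(\sqrt\eta f)\rangle$ over unit vectors $f\ge0$. The
  same holds for $\kk\wedge m$, and monotone convergence gives $R_e=\Rloc[\kk]$.

  \medskip
  \emph{Point \ref{P4}.} Let $0\le\ell'<\ell$ and $\ell'<\I(\eta)\le\ell$. Choose $\theta$
  such that $(1-\theta)\I(\eta)=\ell'$. By Theorem~\ref{th:equi}, the strategy
  $\eta-\theta w_\eta$ has loss $\ell'$, and its extra cost is
  $\theta\,\I(\eta)\le\ell-\ell'$. So $0\le C_\star(\ell')-C_\star(\ell)\le\ell-\ell'$. For
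  a constant kernel $\kappa>1$, we have $\I(\eta)=(\int\eta\rd\mu-1/\kappa)^+$, and the
  upper bound is reached.
\end{proof}

\section{Technical proofs}\label{sec:tech}

This section proves Proposition~\ref{prop:nec}. After normalization, $T$ is an irreducible
positive operator on $L^p$ with $\rho(T)=1$. The continuity of $R_e$ gives
$\rho_\circ(T)=0$.

\subsection{Isolation of the spectral radius}

\begin{lemma}\label{lem:gap}
  Suppose that $T$ is irreducible and $\rho_\circ(T)<\rho(T)=1$. There are a.e.\ positive
  functions $u\in L^p$ and $v\in L^q$ with $Tu=u$, $T^*v=v$ and $\langle v,u\rangle=1$.
  Moreover $1$ is isolated in $\spec(T)$, with spectral projection
  $\Pi f=\langle v,f\rangle u$.
\end{lemma}

\begin{proof}
  \emph{Step 1: Eigenfunctions.} Take unit vectors $u_n\ge0$ with $Tu_n-u_n\to0$. They are
  equi-integrable by Lemma~\ref{lem:ui}, so they have a weak limit point $u\ge0$ in $L^p$.
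  It is a fixed point of $T$. It is non-zero, since an equi-integrable sequence which tends
  to $0$ in measure does so in norm.

  Take also unit vectors $v_n\ge0$ in $L^q$ with $T^*v_n-v_n\to0$, and let
  $\varepsilon_n^2=\int v_n\rd\mu$. Suppose that $\sum\varepsilon_n<\infty$ along a
  subsequence, and let $A=\bigcup_{n\ge N}\{v_n>\varepsilon_n\}$, the union being taken
  along it. Then $\norm{v_n-\un_Av_n}_q\le\varepsilon_n$ for $n\geq N$, so $1$ is an
  approximate eigenvalue of $T_A^*$. As $\mu(A)\le\sum_{n\ge N}\varepsilon_n$, this
  contradicts $\rho_\circ(T)<1$. Hence $\liminf\varepsilon_n>0$, and any weak-* limit point
  $v$ of $(v_n)$ is a non-zero fixed point of $T^*$.

  The sets $\{u>0\}$ and $\{v=0\}$ are invariant, so $u$ and $v$ are positive a.e. We
  normalize them by $\langle v,u\rangle=1$.

  \medskip
  \emph{Step 2: A Markov operator.} Define:
  \begin{equation}\label{eq:P}
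    \pi=uv\,\mu\qquad\text{and}\qquad P\phi=T(u\phi)/u.
  \end{equation}
  The probability measure $\pi$ is equivalent to $\mu$. The operator $P$ is positive, fixes
  $\un$ and preserves $\pi$-integrals, so it extends to a contraction of $L^1(\pi)$.
  Consider the seminorm $d(\phi)=\norm{P\phi-\phi}_{L^1(\pi)}$. For real $\phi$, the
  function $P|\phi|-|\phi|$ has integral zero and is at least $-|P\phi-\phi|$. Therefore:
  \begin{equation}\label{eq:lattice}
    d(|\phi|)\le2\,d(\phi).
  \end{equation}
  So the property $d(\phi_n)\to0$ is preserved by linear and lattice operations, and holds
  for constants. A bounded real $\phi$ with $d(\phi)=0$ is constant. Indeed, for each $t$,
  the function $u(\phi-t)^+$ is fixed by $T$, so its support $\{\phi>t\}$ is invariant.

  \medskip
  \emph{Step 3: Isolation.} The space $L^p$ is the direct sum of the line spanned by $u$ and
  of the $T$-invariant hyperplane $H=\{f:\langle v,f\rangle=0\}$. It suffices to show that
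  $1\notin\spec(T|_H)$. Otherwise $1$ is a boundary point of this spectrum, and there are
  real unit vectors $f_n\in H$ with $Tf_n-f_n\to0$. Lemma~\ref{lem:ui}, applied to $|f_n|$,
  shows that they are equi-integrable. Put:
  \[
    \psi_n=(f_n/u)^+\wedge1\qquad\text{and}\qquad\chi_n=(f_n/u)^-\wedge1 .
  \]
  By \eqref{eq:lattice}, $d(\psi_n)$ and $d(\chi_n)$ tend to $0$. Along a subsequence,
  $\psi_n$ and $\chi_n$ converge weakly to fixed points of $P$, that is, to constants $b$
  and $c$ with $b+c\le1$.

  If $b=0$, then $f_n^+\to0$ in measure, hence in $L^p$. Since
  $\langle v,f_n^-\rangle=\langle v,f_n^+\rangle$, the same follows for $f_n^-$, which
  contradicts $\norm{f_n}_p=1$. So $b>0$, and likewise $c>0$.

  Fix $j\ge1$ and let $\Psi=\min(\psi_{n_1},\dots,\psi_{n_j})$. We choose
  $n_1<\dots<n_j$ one after the other, each large enough given the previous ones. As
  $\un_{\{\psi_n>0\}}\le1-\chi_n$, weak convergence allows us to ensure:
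  \[
    \int\Psi\rd\pi\ge\int\prod_i\psi_{n_i}\rd\pi\ge\frac{b^j}2,\qquad
    \pi(\Psi>0)\le\int\prod_i(1-\chi_{n_i})\rd\pi\le2(1-c)^j .
  \]
  The first bound gives $\norm{u\Psi}_p\ge b^j/(2\norm v_q)$. When $n_1\to\infty$, we have
  $d(\Psi)\to0$ by \eqref{eq:lattice}, so
  $\norm{T(u\Psi)-u\Psi}_p=\norm{u(P\Psi-\Psi)}_p\to0$ by dominated convergence. Normalizing
  $u\Psi$, we obtain a unit vector $h_j\ge0$ with $\norm{Th_j-h_j}_p\le1/j$ and
  $\pi(h_j>0)\le2(1-c)^j$. The sequence $(h_j)$ tends to $0$ in measure, so it is not
  equi-integrable. This contradicts Lemma~\ref{lem:ui}.
\end{proof}

\subsection{From continuity to AM-compactness}

Continuity forces the second derivative of $R_e$ at $\un$ to vanish along weakly null
sequences. This derivative is a sum of correlations, which could cancel each other. We
prevent this by multiplying a weakly null sequence by a much later copy of itself, which
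turns each correlation into a square. The device is inspired by products of generalized
characters in the theory of measure algebras; see \cite{gm}.

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
  We use $u$, $v$, $\Pi$, $\pi$ and $P$ from Lemma~\ref{lem:gap} and \eqref{eq:P}. We extend
  $R_e$ by homogeneity to bounded non-negative functions. For a real function $F$ with
  $|F|\le1$ and for $r\in(0,1)$, set:
  \[
    G_r(F)=\sum_{j\ge1}r^j\int F\,P^jF\rd\pi .
  \]

  \emph{Step 1: An upper bound.} We show that there is a function $\varepsilon(r)$, tending
  to $0$ as $r\uparrow1$, such that for every weakly null sequence with $|F_n|\le1$:
  \begin{equation}\label{eq:upper}
    \limsup_{n\to\infty}|G_r(F_n)|\le\varepsilon(r).
  \end{equation}
  By Lemma~\ref{lem:gap}, $S(z)=(z-T)^{-1}(\mathrm{Id}-\Pi)$ extends holomorphically to
  $z=1$. We apply the analytic perturbation theory of a simple isolated eigenvalue
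  \cite[Sections~II.2 and~VII.1]{kato}. For small real $t$, the operator $T+tTM_F$ has
  exactly one spectral value in a fixed disc around $1$. This value is $R_e(\un+tF)$, which
  belongs to the spectrum and to $[1-|t|,1+|t|]$ by positivity. Its expansion is:
  \[
    R_e(\un+tF)=1+t\int F\rd\pi+t^2Q(F)+O(t^3),\qquad
    Q(F)=\big\langle v,F\,S(1)T(uF)\big\rangle .
  \]
  The disc, the range of $t$ and the remainder are uniform in $F$, because
  $\norm{TM_F}\le\norm T$.

  Let $(F_n)$ be weakly null. For fixed $t$, we have $R_e(\un+tF_n)\to1$ and
  $\int F_n\rd\pi\to0$. So $\limsup|Q(F_n)|=O(t)$, and letting $t\to0$ gives $Q(F_n)\to0$.
  Since $S(1/r)T=\sum_{j\ge1}r^j(T^j-\Pi)$, we also have:
  \[
    G_r(F)=\big\langle v,F\,S(1/r)T(uF)\big\rangle
    +\frac r{1-r}\Big(\int F\rd\pi\Big)^2 .
  \]
  Thus \eqref{eq:upper} holds with
  $\varepsilon(r)=\norm v_q\norm u_p\norm T\,\norm{S(1/r)-S(1)}$.

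  \medskip
  \emph{Step 2: A positivity property.} For $j\ge1$ and bounded real functions
  $\alpha_1,\dots,\alpha_N$ and $\beta_1,\dots,\beta_N$, we have:
  \begin{equation}\label{eq:CS}
    \sum_{n,l=1}^N\int\alpha_n\alpha_l\,P^j(\beta_n\beta_l)\rd\pi
    \ \ge\ \Big(\sum_{n=1}^N\int\alpha_n\,P^j\beta_n\rd\pi\Big)^2 .
  \end{equation}
  By uniform approximation, we may assume that all these functions are constant on the cells
  $E_1,\dots,E_m$ of a finite partition. Let $(X,Y)$ be a random pair of cells, equal to
  $(E_i,E_{i'})$ with probability $\int\un_{E_i}P^j\un_{E_{i'}}\rd\pi$. Then \eqref{eq:CS}
  is the inequality $\mathbb E[Z^2]\ge\mathbb E[Z]^2$ for $Z=\sum_n\alpha_n(X)\beta_n(Y)$.

  \medskip
  \emph{Step 3: Conclusion.} Suppose that $T$ is not AM-compact. There is then a weakly null
  sequence $(f_n)$, with $|f_n|\le1$, such that $T(uf_n)=uPf_n$ does not tend to $0$ in
  $L^p$. The sequence $g_n=Pf_n$ is weakly null and $|g_n|\le1$. By dominated convergence,
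  it does not tend to $0$ in measure. After extraction, there is $a>0$ such that:
  \[
    \int g_n\,Pf_n\rd\pi=\int g_n^2\rd\pi\ge a\quad\text{for all } n.
  \]
  Fix $r\in[1/2,1)$ with $\varepsilon(r)<a^2/16$, and set:
  \[
    F_{n,l}=\tfrac12\,(f_nf_l+g_ng_l).
  \]
  For fixed $n$, this is weakly null as $l\to\infty$. By \eqref{eq:upper}, after a further
  extraction, $G_r(F_{n,l})\le a^2/16$ for all $n<l$, and thus for all $n\ne l$. As
  $G_r(F_{n,n})\le r/(1-r)$, we get:
  \begin{equation}\label{eq:avg}
    \limsup_{N\to\infty}\frac1{N^2}\sum_{n,l=1}^NG_r(F_{n,l})\le\frac{a^2}{16}\,.
  \end{equation}
  On the other hand, expanding the product gives:
  \[
    \sum_{n,l=1}^NG_r(F_{n,l})=\frac14\sum_{j\ge1}r^j\sum_{\alpha,\beta\in\{f,g\}}\
    \sum_{n,l=1}^N\int\alpha_n\alpha_l\,P^j(\beta_n\beta_l)\rd\pi .
  \]
  By \eqref{eq:CS}, each inner sum over $(n,l)$ is non-negative, and the one with $j=1$,
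  $\alpha=g$ and $\beta=f$ is at least $N^2a^2$. The average in \eqref{eq:avg} is therefore
  at least $ra^2/4\ge a^2/8$ for every $N$. This contradiction shows that $T$ is AM-compact.
\end{proof}

\end{document}
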